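\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[The asymptotic distance between Jenkins-Strebel rays]{A short proof of Amano's formula for the asymptotic distance between Jenkins-Strebel rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32G15, Secondary 30F60}
\keywords{Teichm\"uller distance; Jenkins-Strebel ray; augmented Teichm\"uller space; extremal length}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{\bf Remark}

\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Amano expressed the limit of the Teichm\"uller distance between two Jenkins-Strebel rays through the moduli of their cylinders and the distance between their end points.
We give a short proof of the whole theorem.
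The main observation is that, in a logarithmic coordinate at a puncture, a slow linear interpolation between a Teichm\"uller mapping and the identity increases the dilatation arbitrarily little.
The lower estimate and the divergent case follow from Kerckhoff's formula and the subadditivity of the modulus of curve families.
\end{abstract}

\maketitle

\section{Introduction}
Fix a Riemann surface $X$ of finite type $(g,n)$ with $3g-3+n>0$, and write $T(X)$ for its Teichm\"uller space.
A Jenkins-Strebel differential cuts a surface into flat cylinders, and lengthening these cylinders produces a geodesic ray $r$ in $T(X)$, called a Jenkins-Strebel ray.
It ends at a noded surface $r(\infty)$ in the augmented Teichm\"uller space $\hat T(X)$.
Two such rays $r$, $r'$ are {\it similar} if the core curves of their cylinders give the same homotopy classes $\gamma_1,\dots,\gamma_k$ on $X$.
In that case, let $m_j$, $m'_j$ be the moduli of the cylinders of class $\gamma_j$ at time $0$.

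Masur \cite{Masur75} showed that similar rays stay a bounded distance apart.
Other pairs diverge, by results of Ivanov \cite{Ivanov01} and of Lenzhen and Masur \cite{LenMas10}.
Farb and Masur \cite{FarMas10} studied the asymptotic distance in moduli space.
Amano computed it in $T(X)$, first for rays with a common end point \cite{Amano14a} and then in general.
Our purpose is to give a simpler proof of the general result.

\begin{thm}[{\cite[Theorem 1.1]{Amano14b}}]\label{main}
Let $r$, $r'$ be Jenkins-Strebel rays in $T(X)$.
If they are similar, then
\[
\lim_{t\to\infty}d_{T(X)}(r(t),r'(t))
=\max\left\{\frac12\log\max_{j}\left\{\frac{m'_j}{m_j},\frac{m_j}{m'_j}\right\},\ d_{\hat T(X)}(r(\infty),r'(\infty))\right\}.
\]
If they are not, then $d_{T(X)}(r(t),r'(t))\to+\infty$.
\end{thm}

\begin{cor}[{\cite[Corollary 1.2]{Amano14b}}]\label{cor}
For similar rays, put $\delta=\frac12\log\max_j(m'_j/m_j)+\frac12\log\max_j(m_j/m'_j)$. Then
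\[
\min_{a\in\mathbb R}\ \lim_{t\to\infty}d_{T(X)}(r(t),r'(t+a))
=\max\left\{\frac{\delta}{2},\ d_{\hat T(X)}(r(\infty),r'(\infty))\right\}.
\]
\end{cor}

For the upper estimate we keep the plan of \cite{FarMas10,Amano14a,Amano14b}: modify the Teichm\"uller mapping between the end points near the nodes, and extend it affinely over the long cylinders.
The difficulty lies in the modification.
In \cite{Amano14b}, which follows \cite{FarMas10} in part, one truncates the Beltrami coefficient and solves the Beltrami equation.
This changes the target surface.
The change is corrected by a normal family argument, a quasisymmetry estimate, an extension lemma of Gupta \cite{Gupta14}, and a piecewise deformation of a second Teichm\"uller mapping.
A further interpolation then makes the mapping linear near the nodes.

We replace all of these steps by the single formula (\ref{interp}).
Cutting off a {\it conformal} germ is a familiar device (see \cite{Amano14a,Gupta13}).
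What appears to be new is that it can be applied directly to the Teichm\"uller mapping.
The reasons are that this mapping is homogeneous at a puncture, and that the $K$-quasiconformal linear mappings fixing a given nonzero vector form a convex set.

The divergent case and the two lower bounds are quoted in \cite{Amano14b} from \cite{Ivanov01,LenMas10,Amano14a,Masur75}.
Here we derive all three from one elementary lemma on extremal length, for whose statement we claim no novelty.
Its first part is a form of Kerckhoff's estimates (\cite{Kerckhoff80}, see also \cite[\S 2.3]{FarMas10}), and its second part is the continuity of extremal length under pinching.
The proof of Theorem \ref{main} uses only the classical facts collected in \S\ref{prelim}.

\begin{rem}
Hu, Lyu, Miyachi and Qi \cite{HLMQ25} combine the constructions of Amano and Masur to extend the theorem to foliations with uniquely ergodic minimal components. We do not treat that extension.
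The preprint \cite{LyuQi25} states a formula for arbitrary rays which has no end point term.
That term cannot be omitted from Theorem \ref{main}; see the remark at the end of \S\ref{proof}.
\end{rem}

\section{Preliminaries}\label{prelim}

\subsection{Teichm\"uller spaces and Teichm\"uller mappings}\label{teich}
Points of $T(X)$ are written $[Y,f]$, where $f:X\to Y$ is a marking.
The distance from $[Y,f]$ to $[Y',f']$ is $\frac12\log\inf K(h)$, where $h$ runs over the quasiconformal mappings homotopic to $f'\circ f^{-1}$ and $K(h)$ is the maximal dilatation.
By Teichm\"uller's theorem \cite{Abikoff80}, the infimum is attained by a conformal mapping or by a {\it Teichm\"uller mapping}.
The latter has the form $x+iy\mapsto K^{-1/2}x+iK^{1/2}y$ in the natural parameters of integrable holomorphic quadratic differentials on $Y$ and $Y'$.
At corresponding punctures the two differentials have the same order $p\geq-1$, and each equals $\zeta^p d\zeta^2$ in a suitable local coordinate $\zeta$ \cite[\S 6]{Strebel84}.

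\subsection{Curves and extremal length}
A {\it curve} means a simple closed curve. It is {\it essential} if it bounds neither a disk nor a once-punctured disk.
Let $\Sigma$ be a union of disjoint, pairwise non-homotopic essential curves on $Y$.
We use two standard facts about cutting along $\Sigma$ \cite[\S 3.6]{FarMar12}.
\begin{itemize}
\item[(T1)] An essential curve $\alpha$ of a component of $Y-\Sigma$ is essential in $Y$ and is not homotopic into $\Sigma$. A curve in $Y-\Sigma$ which is homotopic to $\alpha$ in $Y$ is homotopic to it in $Y-\Sigma$.
\item[(T2)] If an orientation preserving homeomorphism of $Y$ preserves $\Sigma$, and its restriction to $Y-\Sigma$ is homotopic to the identity, then it is homotopic to a product of powers of the Dehn twists about the components of $\Sigma$.
\end{itemize}

The {\it modulus} $\Mod\mathcal F$ of a family of curves is the infimum of the areas of the Borel conformal metrics in which every member of $\mathcal F$ has length at least $1$.
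It is monotone in $\mathcal F$.
It is also subadditive, as one sees by taking the maximum of two metrics.
The curves going once around a flat cylinder have modulus equal to its height divided by its circumference.
Let $M_Y(\gamma)\in(0,\infty)$ be the modulus of the family of curves on $Y$ homotopic to an essential curve $\gamma$; this is the reciprocal of the extremal length.
With curves identified by the markings, Kerckhoff's formula \cite[Theorem 4]{Kerckhoff80} for surfaces of finite type reads
\begin{equation}\label{ker}
d_{T(X)}([Y,f],[Y',f'])=\frac12\log\sup_{\gamma\ \mathrm{essential}}\frac{M_{Y'}(\gamma)}{M_Y(\gamma)}.
\end{equation}

\subsection{Jenkins-Strebel rays}
Let $q$ be a Jenkins-Strebel differential of unit area on $Y$.
Let $\Gamma$ be the graph formed by its zeros, the punctures, and the horizontal saddle connections.
Then $Y-\Gamma$ consists of flat cylinders $C_1,\dots,C_k$, whose core curves $\gamma_1,\dots,\gamma_k$ are essential and pairwise non-homotopic \cite{Strebel84}.
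The ray determined by $q$ is $r(t)=[Y_t,g_t\circ f]$, where $Y_t$ is obtained by multiplying all heights by $e^{2t}$, with the circumferences and the gluing along $\Gamma$ unchanged.
We rescale the coordinate on each cylinder of $Y_t$ so that
\[
C_j(t)=\{w=x+iy\in\mathbb C/\mathbb Z:\ 0<y<e^{2t}m_j\},\qquad g_t(x+iy)=x+ie^{2t}y.
\]
Let $\Sigma_t\subset Y_t$ be the union of the middle circles of these cylinders.

\subsection{The end points of Jenkins-Strebel rays}\label{ends}
Use the coordinate $w$ on the lower half of $C_j(t)$, and the coordinate $ie^{2t}m_j-w$ on the upper half.
Cut along $\Sigma_t$ and prolong each half to an infinite cylinder $\{w\in\mathbb C/\mathbb Z: y>0\}$.
We obtain a possibly disconnected surface $R$ of finite type which does not depend on $t$.
It is the end point $r(\infty)$ with its nodes removed \cite[\S 4.1]{HerSch07}.
We reserve the word {\it end} for these $2k$ infinite cylinders.
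Each is a punctured disk with coordinate $e^{2\pi iw}$.
Reparametrizing $y$ identifies $R$ topologically with $Y_t-\Sigma_t$.

Let $R(L)$ be the result of deleting $\{y>L\}$ from every end.
If $0<2L<e^{2t}\min_jm_j$, then $R(L)$ is conformally a subsurface of $Y_t$ as well, and
\begin{equation}\label{decomp}
Y_t=R(L)\cup B_1(t)\cup\dots\cup B_k(t).
\end{equation}
Here $B_j(t)$ is the closed central subcylinder of $C_j(t)$ of height $b_j(t)=e^{2t}m_j-2L$.

Objects belonging to a second ray $r'$ carry primes.
If $r$, $r'$ are similar, choose a homeomorphism $\psi:Y\to Y'$ homotopic to $f'\circ f^{-1}$ with $\psi(\Sigma_0)=\Sigma'_0$.
It induces a homeomorphism $R\to R'$.
We choose the coordinate on each $C'_j$ so that lower ends correspond to lower ends.
Let $h:R\to R'$ be the mapping in this homotopy class which is conformal or Teichm\"uller on each component, and let $K$ be the largest of its dilatations on the components.
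The distance between the end points is, by definition,
\[
d_{\hat T(X)}(r(\infty),r'(\infty))=\tfrac12\log K.
\]

\section{Proof of Theorem}\label{proof}
Two lemmas are needed, one for each direction of the estimate.

\begin{lemma}\label{straight}
Let $h:R\to R'$ and $K$ be as in \S\ref{ends}, and let $\varepsilon>0$.
For all large $L$, there is a $(K+\varepsilon)$-quasiconformal homeomorphism $H:R\to R'$ homotopic to $h$ such that $H(w)=w$ on the part $\{y\geq L\}$ of every end.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of orientation preserving real linear mappings of $\mathbb C$ which fix $i$ and have dilatation at most $K$.
These are the mappings
\[
x+iy\mapsto ax+iy,\qquad a\in\mathbb C,\quad\left|\frac{a-1}{a+1}\right|\leq\frac{K-1}{K+1}.
\]
The condition on $a$ describes the closed disk with diameter $[1/K,K]$.
Thus $\mathcal A$ is compact and convex, and contains the identity $I$.

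Fix an end of $R$.
For large $y$, the mapping $h$ is smooth and takes values in the corresponding end of $R'$.
Lifting it to the upper half plane, we write $h(w)=w+u(w)$ with $u(w+1)=u(w)$.
We claim that, uniformly in $x$,
\begin{equation}\label{claim}
u(w)=O(1)\quad\text{and}\quad\dist(Dh(w),\mathcal A)\to0\qquad(y\to\infty).
\end{equation}

Take the coordinates $\zeta$, $\zeta'$ of \S\ref{teich} at the two punctures.
On each sector, $h$ is real linear in terms of $\zeta^{(p+2)/2}$ and $(\zeta')^{(p+2)/2}$.
Hence $h(s\zeta)=s\,h(\zeta)$ for $0<s\leq1$.
(If $h$ is conformal on this component, the same holds with any $\zeta$ and $\zeta'=\zeta\circ h^{-1}$.)
Put $\zeta=e^{2\pi iv}$ and $\zeta'=e^{2\pi iv'}$.
Then $h$ becomes a mapping $v'=h_0(v)$ with
\[
h_0(v+1)=h_0(v)+1,\qquad h_0(v+i\tau)=h_0(v)+i\tau\quad(\tau\geq0).
\]
So $h_0(v)-v$ is bounded.
Moreover $Dh_0$ fixes $i$, and therefore lies in $\mathcal A$.
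Since $\zeta$ and $e^{2\pi iw}$ are holomorphic coordinates at the same puncture, $v=w+\phi(e^{2\pi iw})$ with $\phi$ holomorphic at $0$.
Thus $v-w=O(1)$ and $dv/dw\to1$, and likewise for $v'$ and $w'$.
The chain rule gives (\ref{claim}).

Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$.
On the part $\{y\geq L/2\}$ of every end, set
\begin{equation}\label{interp}
H(w)=w+\chi(y/L)\,u(w),
\end{equation}
and set $H=h$ elsewhere.
The point $H(w)$ lies on the segment from $w$ to $h(w)$.
So it belongs to the end of $R'$, and moving along these segments is a homotopy from $H$ to $h$.
As $u$ is bounded, on $\{y\geq L/2\}$ we have
\[
DH=(1-\chi(y/L))\,I+\chi(y/L)\,Dh+O(1/L).
\]
By (\ref{claim}) and the convexity of $\mathcal A$, the distance from $DH$ to $\mathcal A$ on this set tends to $0$ uniformly as $L\to\infty$.
Since $\mathcal A$ is compact, for large $L$ the Jacobian of $H$ is positive there and its dilatation is at most $K+\varepsilon$.

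In particular $H:R\to R'$ is a local homeomorphism.
It is proper, because near each puncture it equals $h$ or $w\mapsto w$.
Hence it is a covering on each component.
Being homotopic to $h$, it is surjective on fundamental groups, so it is a homeomorphism.
\end{proof}

\begin{lemma}\label{moduli}
Let $r$ be a Jenkins-Strebel ray.
Put $m(\gamma_j)=m_j$, and put $m(\gamma)=0$ for all other classes of essential curves.
\begin{enumerate}
\item[(a)] There is $c>0$ such that $e^{2t}m(\gamma)\leq M_{Y_t}(\gamma)\leq e^{2t}m(\gamma)+c$ for all essential $\gamma$ and all $t\geq0$.
\item[(b)] If $\alpha$ is an essential curve on a component of $R$, then $M_{Y_t}(\alpha)\to M_R(\alpha)$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A curve of class $\gamma$ which misses $\Gamma$ goes once around some $C_j(t)$, and then $\gamma=\gamma_j$.
So the curves of class $\gamma$ missing $\Gamma$ have modulus $e^{2t}m(\gamma)$.
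By subadditivity, it remains to bound the modulus of the essential curves meeting $\Gamma$.

Fix $0<L_0<\frac12\min_jm_j$, and give $R(L_0)\subset Y$ the flat metric of $q$, whose area is at most $1$.
With the punctures filled in, $\Gamma$ is compact.
Hence there is $\eta>0$ such that every $\eta$-ball centered on $\Gamma$ lies in a disk or once-punctured disk inside $R(L_0)$.
Now view $R(L_0)$ in $Y_t$, and extend the metric by $0$.
An essential curve through a point of $\Gamma$ must leave the $\eta$-ball about that point, so its length is at least $\eta$.
We may therefore take $c=\eta^{-2}$.

(b) Fix $L$, and let $t$ be so large that (\ref{decomp}) holds.
By (T1), the curves of class $\alpha$ contained in $R(L)$ form the same family $\mathcal F$ whether homotopy is taken in $R$ or in $Y_t$.
In either surface, every curve of class $\alpha$ meets $\Gamma$, since it cannot lie in an end or in a cylinder $C_j(t)$.
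If it is not in $\mathcal F$, it therefore crosses one of the $2k$ cylinders $\{0<y<L\}$ of $R(L)$.
The metric equal to $|dw|/L$ on these cylinders and to $0$ elsewhere gives it length at least $1$, and has area $2k/L$.
Hence both $M_{Y_t}(\alpha)$ and $M_R(\alpha)$ lie between $\Mod\mathcal F$ and $\Mod\mathcal F+2k/L$.
As $L$ is arbitrary, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $d(t)=d_{T(X)}(r(t),r'(t))$.
By (\ref{ker}) and Lemma \ref{moduli}(a),
\begin{equation}\label{low}
e^{2d(t)}\geq\frac{m'(\gamma)}{m(\gamma)+ce^{-2t}}
\end{equation}
for every essential $\gamma$, and similarly with the rays exchanged.
If the rays are not similar, then after a possible exchange some $\gamma$ has $m(\gamma)=0<m'(\gamma)$.
Thus $d(t)\to+\infty$.
From now on, the rays are similar.

\medskip
{\it The upper estimate.}
Given $\varepsilon>0$, fix $L$ and $H$ as in Lemma \ref{straight}.
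Then $H$ maps $R(L)$ onto $R'(L)$ and preserves the coordinate $x$ on each boundary circle.
Choose $t_0$ so that (\ref{decomp}) holds for both rays when $t\geq t_0$.
Measure $y$ on $B_j(t)$ and $B'_j(t)$ from their lower boundaries.
For integers $n_1,\dots,n_k$, define a homeomorphism $F_t:Y_t\to Y'_t$ by $F_t=H$ on $R(L)$ and
\begin{equation}\label{affine}
F_t(x+iy)=x+\frac{n_j}{b_j(t)}\,y+i\,\frac{b'_j(t)}{b_j(t)}\,y\qquad\text{on }B_j(t).
\end{equation}
The pieces agree on their common boundary circles, so $F_t$ is quasiconformal.

We choose the $n_j$, independently of $t$, so that $F_t$ is homotopic to the change of marking $\psi_t=g'_t\circ\psi\circ g_t^{-1}$.
Both $F_{t_0}$ and $\psi_{t_0}$ send $\Sigma_{t_0}$ to $\Sigma'_{t_0}$.
On the complements, both are in the homotopy class of $h$, because $F_{t_0}=H$ on the deformation retract $R(L)$.
By (T2), they differ by Dehn twists about the $\gamma_j$.
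Changing $n_j$ by $1$ changes $F_{t_0}$ by one twist about $\gamma_j$, so some choice of the $n_j$ makes $F_{t_0}$ homotopic to $\psi_{t_0}$.
This choice works for all $t\geq t_0$, since the mappings $(g'_t)^{-1}\circ F_t\circ g_t:Y\to Y'$ depend continuously on $t$.

As $t\to\infty$, the linear mapping (\ref{affine}) tends to $x+iy\mapsto x+i(m'_j/m_j)y$.
Consequently
\[
\limsup_{t\to\infty}e^{2d(t)}\leq\limsup_{t\to\infty}K(F_t)
\leq\max\left\{\max_j\left\{\frac{m'_j}{m_j},\frac{m_j}{m'_j}\right\},\ K+\varepsilon\right\}.
\]
Letting $\varepsilon\to0$ gives the upper estimate.

\medskip
{\it The lower estimate.}
Taking $\gamma=\gamma_j$ in (\ref{low}) and in its counterpart, we get
\[
\liminf_{t\to\infty}e^{2d(t)}\geq\max_j\left\{\frac{m'_j}{m_j},\frac{m_j}{m'_j}\right\}.
\]
Next, let $\alpha$ be an essential curve on a component $S$ of $R$.
The markings identify the class of $\alpha$ on $Y_t$ with the class of $h(\alpha)$ on $Y'_t$.
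By (\ref{ker}) and Lemma \ref{moduli}(b),
\[
\liminf_{t\to\infty}e^{2d(t)}\geq\lim_{t\to\infty}\frac{M_{Y'_t}(h(\alpha))}{M_{Y_t}(\alpha)}=\frac{M_{R'}(h(\alpha))}{M_R(\alpha)}.
\]
Taking the supremum over $\alpha$ and using (\ref{ker}) in $T(S)$, we find $\liminf e^{2d(t)}\geq K(h|_S)$.
If $S$ has no essential curve, it is a thrice-punctured sphere; then $K(h|_S)=1$ and this inequality is trivial.
Hence $\liminf e^{2d(t)}\geq K$, and the two estimates agree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $P=\frac12\log\max_j(m'_j/m_j)$ and $Q=\frac12\log\max_j(m_j/m'_j)$, so that $\delta=P+Q$.
A shift by $a$ multiplies each ratio $m'_j/m_j$ by $e^{2a}$ and does not move the end points.
By Theorem \ref{main}, the shifted limit is
\[
\max\{P+a,\ Q-a,\ d_{\hat T(X)}(r(\infty),r'(\infty))\}.
\]
The larger of the first two entries is at least $\delta/2$, with equality at $a=(Q-P)/2$.
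\end{proof}

\begin{rem}
The end point term is not controlled by the moduli.
Let $X$ be closed of genus $g\geq2$, and fix a non-separating curve $\gamma_1$.
By Strebel's theorem \cite[\S 23]{Strebel84}, every surface of type $(g-1,2)$ is obtained by gluing two half-infinite flat cylinders of equal circumference to a graph.
Truncate both at modulus $\frac12$ and join the new boundary circles.
With a suitable marking, this gives a ray with $k=1$, core curve $\gamma_1$ and $m_1=1$, whose end point is any prescribed marked surface of type $(g-1,2)$.
For two such rays the first term in Theorem \ref{main} vanishes, while the second can be arbitrarily large.
\end{rem}

\end{document}
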